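\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[1]{\langle #1\rangle}

\title{Dimension-free convergence rates to stationarity for reflecting Brownian motions with a Lipschitz Skorokhod map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the rate of convergence to stationarity, in $L^1$-Wasserstein distance, of a stable reflected Brownian motion (RBM) in the orthant $\R^d_+$, assuming only that its Skorokhod map is Lipschitz. The exponential rate is explicit in two Lipschitz constants and does not deteriorate with the dimension. The reflection matrix may have off-diagonal entries of either sign, and the covariance matrix may be singular. For families whose parameters are uniformly bounded and nondegenerate, the relaxation time is of exact order $\log d$. For generalized Harrison--Reiman matrices we prove a sharper rate. In the setting of Banerjee and Budhiraja it reduces their time scale $n(R)(1+a(\Theta)^2\log 2d)+a(\Theta)^2b(\Theta)$ to $a(\Theta)^2$. A four-dimensional example shows that uniform stability of the fluid model cannot take the place of the Lipschitz constants.
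\end{abstract}

\section{Introduction}
Reflected Brownian motions in an orthant describe queueing networks in heavy traffic, gaps between competing particles, and particle systems that interact through boundary local times \cite{HR,HW,Atar}. Their stationary laws can seldom be computed, so one wants to know how long the process must run before it is close to equilibrium, and how this time depends on the dimension and the parameters. The usual hypothesis for a pathwise theory is Lipschitz continuity of the Skorokhod map \cite{DI}. Under it, the condition $R^{-1}\mu<0$ on the reflection matrix $R$ and the drift $\mu$ gives stability of the fluid model \cite{BD}. With nondegenerate noise it also gives positive recurrence \cite{ABD} and exponential ergodicity \cite{BL}, at a rate that is not explicit. This paper gives an explicit, dimension-free rate for the whole class.

Previous dimension-explicit rates concern Harrison--Reiman matrices, namely $R=I-P^T$ with $P$ substochastic and transient. Blanchet and Chen \cite{BC} used synchronous couplings to bound the relaxation time by $O(d^4(\log d)^2)$ under conditions that are uniform in $d$. Banerjee and Budhiraja \cite[Theorem 1]{BB} obtained a bound for all stable RBMs of this type with nondegenerate noise. It gives $O((\log d)^2)$ under the conditions of \cite{BC}, and it is the result that we improve; see also the survey \cite{Survey}. Banerjee and Brown \cite{BBr} proved dimension-free stretched exponential rates for local statistics, under decay assumptions on $R^{-1}$. Blanchet, Chen, Si and Glynn \cite{BCSG} used contraction estimates for steady-state simulation. All these works rely on the signs of the entries of $R$, which make the synchronous coupling monotone. For more general reflection, Lipshutz and Ramanan \cite{LR} showed that the derivative process contracts once all faces have been visited. We know of no earlier rate that is explicit in the dimension at this level of generality.

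Theorem~\ref{main} removes both the sign condition and the nondegeneracy of the noise from \cite{BB}, and its rate has a lower bound that is free of $d$. The main point is that a Lipschitz bound in the supremum norm forces the Skorokhod map to be local: a large input at a few coordinates has little effect on most of the others (Lemma~\ref{local}). This replaces the union bound over the $d$ faces. Theorem~\ref{signed} treats generalized Harrison--Reiman matrices. There the contraction coefficient $n(R)$ of \cite{BB} is replaced by a quantity that counts only interactions of the non-monotone sign, and that equals one in the setting of \cite{BB}. In Section~\ref{examples} we deduce that uniformly Lipschitz families relax in time of order $\log d$. They include the RBMs of \cite{BC} and the homogeneous mean-field system of Atar \cite{Atar} with any fixed admissible interaction strength.

\section{Model, notation and assumptions}
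Let $R$ be an invertible $d\times d$ matrix with unit diagonal, and put $Q=I-R$. Let $\psi:[0,\infty)\to\R^d$ be continuous with $\psi(0)\ge0$. A continuous pair $(\phi,\eta)$ solves the \emph{Skorokhod problem} with input $\psi$ if
\[
\phi=\psi+R\eta\ge0,\qquad \eta(0)=0,\qquad \eta\text{ is nondecreasing},\qquad \int_0^\infty\phi_i\,d\eta_i=0\quad(1\le i\le d).
\]
Let $B$ be a standard $d$-dimensional Brownian motion, $\mu\in\R^d$, $D\in\R^{d\times d}$ and $\Sigma=DD^T$. The RBM started from $x\in\R^d_+$ is the solution
\[
X(t;x)=x+DB(t)+\mu t+RL(t)
\]
with input $x+DB(t)+\mu t$. All starting points use the same $B$.

\medskip\noindent\textbf{Assumptions:}
\begin{itemize}
\item[(L)] Every input has a solution, and there is $C_R<\infty$ such that any two solutions satisfy $\sup_{s\le t}\|\phi(s)-\phi'(s)\|_\infty\le C_R\sup_{s\le t}\|\psi(s)-\psi'(s)\|_\infty$ for all $t$.
\item[(S)] $b:=-R^{-1}\mu>0$.
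\end{itemize}

\noindent\textbf{Notation:} Inequalities, absolute values, and positive and negative parts of vectors and matrices are taken entrywise. So are products, quotients and powers of vectors. A scalar added to a vector is added to each entry, and $e_i$ is the $i$-th unit vector. Fix any vector $\sigma>0$ with $\sigma_i^2\ge\Sigma_{ii}$, and put $\|x\|^*=\max_i|x_i|/\sigma_i$. The letters $c,C$ denote positive universal constants, which may change from line to line.

\begin{remark}
Assumption (L) holds for \emph{generalized Harrison--Reiman} matrices, those for which $|Q|$ has spectral radius less than one \cite{HR,DI}. Section~\ref{meanfield} gives examples outside that class. Without (L), condition (S) does not imply positive recurrence \cite{BDH}. The unit diagonal is only a normalization, since multiplying a column of $R$ by a positive number does not change $X$.
\end{remark}

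\section{Main Results}
Let $h_i$ be the Lipschitz constant of the $i$-th local time:
\[
h_i:=\sup\bigl\{|\eta_i(t)-\eta_i'(t)|:\ t\ge0,\ |\psi-\psi'|\le\sigma\text{ on }[0,t]\bigr\}.
\]
It is finite by (L). Lemma~\ref{hlemma} describes it algebraically and shows that $h\ge\sigma$. Define
\begin{equation}\label{params}
a:=\max_i\frac{h_i}{b_i},\qquad N:=\max_i\frac{(|R|h)_i}{\sigma_i}\ge1,\qquad p:=4\min\{N,\log(2dN)\}.
\end{equation}
For Harrison--Reiman matrices $h=R^{-1}\sigma$. In that case $a$ is the constant $a(\Theta)$ of \cite{BB}, and $N\le2b(\Theta)$, where $b(\Theta)=\max_i(R^{-1}\sigma)_i/\sigma_i$.

Let $W_1$ be the Wasserstein distance for the $\ell^1$ norm on $\R^d$. Let $X(\infty)$ have the stationary law and be independent of $(B(t))_{t\ge0}$. As in \cite{BB}, the relaxation time is
\[
t_{rel}(x):=\inf\{t\ge0:\ \mathcal W(t,x)\le1/2\},\qquad \mathcal W(t,x):=W_1\bigl(\cL(X(t;x)),\cL(X(\infty))\bigr).
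\]

\begin{theorem}\label{main}
Assume (L) and (S). The RBM has a unique stationary law. For all $x\in\R^d_+$, all $t\ge2a\|x\|^*$ and all $i$,
\[
\bigl\|X_i(t;x)-X_i(t;X(\infty))\bigr\|_{L^p}\le C\,a\,p\,(|R|h)_i\,\exp\Bigl\{-\frac{t-2a\|x\|^*}{Ca^2Np}\Bigr\}.
\]
The sum of the right side over $i$ bounds $\mathcal W(t,x)$. In particular, the exponential rate is at least $c/(aN)^2$ in every dimension, and
\[
t_{rel}(x)\le2a\|x\|^*+Ca^2Np\log\bigl(2+aNp\|\sigma\|_1\bigr).
\]
\end{theorem}

For a generalized Harrison--Reiman matrix, put
\[
\bar h:=(I-|Q|)^{-1}\sigma,\qquad \bar a:=\max_i\frac{\bar h_i}{b_i},\qquad \nu:=\max_i\frac{\bigl((I-|Q|)^{-1}Q^-\bar h\bigr)_i}{\bar h_i}.
\]

\begin{theorem}\label{signed}
Assume (S) and that $|Q|$ has spectral radius less than one. For all $x\in\R^d_+$, all $t\ge2\bar a\|x\|^*$ and all $i$,
\[
\E\bigl|X_i(t;x)-X_i(t;X(\infty))\bigr|\le C\,\bar a\,(|R|\bar h)_i\,\exp\Bigl\{-\frac{t-2\bar a\|x\|^*}{C\bar a^2(1+\nu)}\Bigr\}.
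\]
For Harrison--Reiman matrices $\nu=0$ and $\bar a=a(\Theta)$, so that
\begin{equation}\label{HRbound}
\mathcal W(t,x)\le C\,a(\Theta)\,\|R^{-1}\sigma\|_1\exp\Bigl\{-\frac{t-2a(\Theta)\|x\|^*}{Ca(\Theta)^2}\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 1]{BB} decays on the time scale
\[
n(R)\bigl(1+a(\Theta)^2\log2d\bigr)+a(\Theta)^2b(\Theta),\qquad n(R)=\min\{n\ge1:\|P^n\one\|_\infty\le1/2\},
\]
and its prefactor is at least $a(\Theta)\|R^{-1}\sigma\|_1$. Thus \eqref{HRbound} removes $n(R)$, $b(\Theta)$ and $\log 2d$. Both its exponent and its prefactor are attained up to constants. Indeed, take $R=I$, $\Sigma_{ii}=\sigma_i^2$ and $b=\sigma/a$. Comparing means and using Spitzer's formula for the expected maximum gives
\[
\mathcal W(t,0)\ge a\|\sigma\|_1\int_{t/a^2}^\infty s^{-1}\,\E(B_1(s)-s)^+\,ds\ge c\,a\|\sigma\|_1e^{-t/a^2}.
\]
\end{remark}

With nondegenerate noise, the same rate holds in total variation.

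\begin{corollary}\label{tv}
Assume (L), (S), and that $\Sigma-\lambda\operatorname{diag}(\sigma^2)$ is positive semidefinite for some $\lambda>0$. For $t\ge2a\|x\|^*$,
\[
d_{TV}\bigl(\cL(X(t+a^2;x)),\cL(X(\infty))\bigr)\le\frac{CpN^2d^{3/2}}{\sqrt\lambda}\exp\Bigl\{-\frac{t-2a\|x\|^*}{Ca^2Np}\Bigr\}.
\]
\end{corollary}

Positive recurrence of a nondegenerate RBM requires only that its fluid paths, the solutions with input $x+\mu t$, be attracted to the origin \cite{DW}. One might therefore hope to replace the Lipschitz constants in Theorem~\ref{main} by the fluid draining time. This is impossible.

\begin{proposition}\label{rotation}
For each $q\in[1/2,1)$ there is an RBM in $\R^4_+$ that satisfies (L) and (S) and has the following properties. The entries of $R$ and $R^{-1}$ lie in $[-1,1]$, $b=\sigma=\one$, and the fluid path from any $x$ is at the origin from time $\|x\|_1$ on. Nevertheless,
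\[
\sup_{x\in[0,2]^4}\mathcal W(t,x)\ge\tfrac12\,t^{-4}q^{Ct}\qquad\text{for all }t\ge C.
\]
\end{proposition}

\begin{remark}
We do not determine the best dependence on $N$ in Theorem~\ref{main} or on $\nu$ in Theorem~\ref{signed}. In particular, we have neither proved nor disproved that the time scale $a^2$ suffices under (L) and (S) alone.
\end{remark}

\section{Outline of Approach}
\begin{itemize}
\item[(i)] In Section~\ref{sets} we attach a convex set $\cB_w$ to each vector $w>0$. Once $R^{-1}(X-X')$ is in this set, it stays there. We show that the $i$-th coordinate is at most $2h_iw_i$ on $\cB_w$ if $w$ grows slowly along the entries of $R$, and that every vector has such a majorant with comparable moments.
\item[(ii)] In Section~\ref{pathwise} we bound the time that $X_i$ spends away from zero in terms of the noise near $i$. A cutoff in time then shows that frequent visits to the faces move $R^{-1}(X-X')$ from $\cB_w$ into $\cB_{w'}$, with $w'$ explicit.
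\item[(iii)] The vector $(w')^p$ is bounded by a linear function of $w^p$. In Section~\ref{proofmain} we iterate this bound and take expectations, which proves Theorem~\ref{main} without a maximum over coordinates inside the expectation.
\item[(iv)] For Theorem~\ref{signed}, Section~\ref{proofsigned} follows the difference backward in time along a killed Markov chain. In a typical time window, the chain either dies or uses a negative entry of $Q$. Section~\ref{proofrotation} proves Proposition~\ref{rotation}.
\end{itemize}

\section{Examples}\label{examples}
\subsection{Uniformly Lipschitz families}
Take $\sigma=\one$, so that $\Sigma_{ii}\le1$. For a constant $M\ge1$, consider the following conditions.
\begin{itemize}
\item[(U1)] (L) holds, $N\le M$, and $b\ge M^{-1}\one$.
\item[(U2)] $b\le M\one$, and the eigenvalues of $\Sigma$ are at least $M^{-1}$.
\end{itemize}
The bound on $N$ holds if the maps $z\mapsto Rz$ and $\psi\mapsto\eta$ are $\sqrt M$-Lipschitz in the supremum norm. After $X$ is divided by a constant, the conditions of \cite{BC} imply (U1).

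\begin{theorem}\label{uniform}
There is $A<\infty$, depending only on $M$, such that the following holds. Under (U1),
\[
\mathcal W(t,x)\le A\,d\,e^{-t/A}\qquad\text{for }t\ge A\|x\|_\infty.
\]
Under (U1) and (U2),
\[
\mathcal W(t,x)\ge d\,e^{-A\max\{1,t,\|x\|_\infty\}}\qquad\text{for }t\ge0.
\]
Hence, for every family satisfying both conditions and bounded $\|x\|_\infty$, the relaxation time $t_{rel}(x)$ is of exact order $\log d$ as $d\to\infty$.
\end{theorem}

\begin{proof}
We have $a\le M^2$ and $p\le4M$, so the upper bound follows from Theorem~\ref{main}.

For the lower bound we compare tails. The constants $A_1,A_2,A_3\ge1$ depend only on $M$. Note that $|\mu|\le|R|b\le M^2\one$, and that $\|X_j(\infty)\|_{L^p}$ is bounded in terms of $M$ by Theorem~\ref{main} with $x=0$, $t=0$. Put $\bar t=\max\{1,t,\|x\|_\infty\}$. Comparing $X(\cdot\,;x)$ with the zero solution by \eqref{localLip} below gives
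\[
\|X_i(t;x)\|_{L^q}\le A_1\bigl(\bar t+\sqrt{q\bar t}\,\bigr),\qquad q\ge p.
\]
Take $q=A\bar t$ with $A\ge4M$. Markov's inequality gives $\PP(X_i(t;x)\ge y_0)\le e^{-A\bar t}$, where $y_0=2eA_1\sqrt A\,\bar t$.

Next let $\tilde X$ start from $X(\infty)$ and have drift $\mu+\kappa e_i$ with $\kappa>0$. Comparison with the solution $s\mapsto\kappa se_i$ by \eqref{localLip} gives $\|\tilde X_i(y)-\kappa y\|_{L^p}\le A_2y$ for $y\ge1$. With $\kappa=2A_2+1$ we obtain $\PP(\tilde X_i(y)\ge y)\ge1/2$. The Girsanov density of the extra drift on $[0,y]$ has second moment at most $e^{M\kappa^2y}$. By the Cauchy--Schwarz inequality, $\PP(X_i(\infty)\ge y)\ge e^{-A_3y}$ for $y\ge1$. The test function $z\mapsto\sum_i\min\{1,(z_i-y_0)^+\}$ now yields
\[
\mathcal W(t,x)\ge d\bigl(e^{-A_3(y_0+1)}-e^{-A\bar t}\bigr),
\]
which is at least $de^{-A\bar t}$ when $A$ is large.
\end{proof}

\subsection{Mean-field interaction through local times}\label{meanfield}
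In the homogeneous model of \cite{Atar}, $R_{ij}=\gamma:=\alpha/(d-1)$ for $i\ne j$, where $\alpha>-1$ is fixed. Take $\Sigma=I$, $\sigma=\one$ and $\mu=-m\one$ with $m>0$. Then $b=m\one/(1+\alpha)$. For $\alpha\le0$ the matrix is Harrison--Reiman, with $h=\one/(1+\alpha)$. For $\alpha\ge1$ it is not even generalized Harrison--Reiman.

Let $\alpha>0$ and $d\ge2\alpha+1$. The function $F(k)=((1+\alpha)k-\gamma k^2)/(1-\gamma)$ is nonnegative on $\{0,\dots,d\}$ and satisfies
\[
F(k)=(1-\gamma)F(k-1)+\gamma F(d-k)+1,\qquad1\le k\le d.
\]
Write $z(S)=\sum_{j\in S}z_j$. If $i\in S$, the update \eqref{update} below changes $z(S)$ to
\[
(1-\gamma)z(S\setminus\{i\})-\gamma z(S^c)+\theta.
\]
So the polytope $\{z:|z(S)|\le F(|S|)\text{ for all }S\}$ is invariant under updates with $|\theta|\le1$. Lemma~\ref{hlemma} gives $h_i\le F(1)\le1+2\alpha$. Solutions exist for all inputs because $R$ is completely-$\mathcal S$ \cite{BE}. Hence (L) holds, with $N\le(1+\alpha)(1+2\alpha)$. By Theorem~\ref{uniform}, the relaxation time from bounded initial states is of order $\log d$ for every $\alpha>-1$.

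\section{Invariant sets and localization}\label{sets}
The \emph{update} of $z\in\R^d$ at $i$ with error $\theta\in\R$ is
\begin{equation}\label{update}
z\mapsto z+\bigl(\theta-(Rz)_i\bigr)e_i.
\end{equation}
It replaces $z_i$ by $(Qz)_i+\theta$. For $w>0$, call it a \emph{$w$-update} if $|\theta|\le\sigma_iw_i$. Let $\cB_w$ be the closed convex hull of the points that can be reached from $0$ by finitely many $w$-updates, and put $\cB=\cB_{\one}$. These sets play the role of the convex set of Dupuis and Ishii \cite{DI}, and Lemma~\ref{invariance} adapts their argument. The relation between Lipschitz continuity and products of oblique projections is studied in \cite{KV}.

The set $\cB_w$ is a symmetric neighborhood of $0$, is invariant under $w$-updates, and increases with $w$. Also $\cB_{\lambda w}=\lambda\cB_w$ for $\lambda>0$. Since \eqref{update} is linear in $(z,\theta)$, the set $\cB_w+\lambda\cB$ is invariant under $(w+\lambda)$-updates. If $z$ maximizes a linear functional $\zeta$ over a set that is invariant under $w$-updates, then comparing $z$ with its updates gives
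\begin{equation}\label{normal}
\zeta_i(Rz)_i\ge|\zeta_i|\sigma_iw_i\qquad\text{for all }i.
\end{equation}

Call a continuous path $z(\cdot)$ a \emph{$w$-path} if, for each $i$, the coordinate $z_i$ is nonincreasing near every time at which $(Rz)_i>\sigma_iw_i$, and nondecreasing near every time at which $(Rz)_i<-\sigma_iw_i$. The next two lemmas do not use (L).

\begin{lemma}\label{invariance}
A $w$-path that starts in $\cB_w$ stays in $\cB_w$. Consequently:
\begin{itemize}
\item[(i)] If $|Rz|\le\sigma(w+\lambda)$ with $\lambda\ge0$, then $z\in\cB_w+\lambda\cB$.
\item[(ii)] If two inputs satisfy $|\psi-\psi'|\le\sigma w$ on $[0,t]$, then $\eta(t)-\eta'(t)\in\cB_w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the Minkowski functional of $\cB_w$. Suppose that $f(z(\cdot))$ reaches a level $\ell>1$, for the first time at $r$. Choose a linear functional $\zeta\le f$ with $\zeta\cdot z(r)=\ell$. Then $z(r)$ maximizes $\zeta$ over $\cB_{\ell w}$. By \eqref{normal}, each $\zeta_iz_i(\cdot)$ is nonincreasing near $r$. Thus $f(z(s))\ge\zeta\cdot z(s)\ge\ell$ just before $r$, a contradiction.

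If $|Rz|\le\sigma w$, then $s\mapsto sz$ is a $w$-path on $[0,1]$, so $z\in\cB_w$. Splitting $Rz$ into two terms gives (i). In (ii), $(R(\eta-\eta'))_i>\sigma_iw_i$ implies $\phi_i>\phi_i'\ge0$, so $\eta_i$ is locally constant. By this and the symmetric statement, $\eta-\eta'$ is a $w$-path.
\end{proof}

\begin{lemma}\label{hlemma}
For every $i$, $h_i=\sup_{z\in\cB}|z_i|$.
\end{lemma}

\begin{proof}
Lemma~\ref{invariance}(ii) shows that $h_i$ is at most the supremum. Conversely, take a finite sequence of $\one$-updates starting from $0$. We build piecewise linear paths $f$ and $z$, both starting at $0$. For an update at $j$ with error $\theta$, first move $f_j$ linearly to $-\theta$ with $z$ fixed, and then move $z_j$ linearly to its new value with $f$ fixed. Then $|f|\le\sigma$. Moreover, $z_j$ increases only while $(f+Rz)_j\le0$, and decreases only while $(f+Rz)_j\ge0$.

Let $\eta$ and $\eta'$ be the positive and negative variations of $z$. Put $\phi=(f+Rz)^+$ and $\phi'=(f+Rz)^-$. Then $(\phi,\eta)$ and $(\phi',\eta')$ solve Skorokhod problems whose inputs $\phi-R\eta$ and $\phi'-R\eta'$ differ by $f$. Hence $|z_i|=|\eta_i-\eta_i'|\le h_i$.
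\end{proof}

If $|Q|$ has spectral radius less than one, the box on the right below is invariant under $w$-updates, so
\begin{equation}\label{box}
\cB_w\subset\bigl\{z:\ |z|\le(I-|Q|)^{-1}(\sigma w)\bigr\}.
\end{equation}
Thus $h\le\bar h$. If also $Q\ge0$, then $h=\bar h=R^{-1}\sigma$, because $R^{-1}\sigma\in\cB$.

From now on we assume (L), so the sets $\cB_w$ are compact. Define the substochastic matrix $\Pi_{ij}=|R_{ij}|h_j/(N\sigma_i)$. Call $w>0$ \emph{admissible} if
\[
\sum_j\Pi_{ij}(w_j-w_i)^+\le\frac{w_i}{2N}\qquad\text{for all }i.
\]

\begin{lemma}\label{local}
If $w$ is admissible, then $|z_i|\le2h_iw_i$ for all $z\in\cB_w$ and all $i$.
\end{lemma}

\begin{proof}
It suffices to show that every point reachable by $w$-updates has the form
\[
z=2\int_0^\infty z^\lambda\,d\lambda,\qquad z^\lambda\in\cB,\qquad z^\lambda_j=0\text{ whenever }\lambda\ge w_j,
\]
where $\lambda\mapsto z^\lambda$ is a step function. This holds for $z=0$. Suppose it holds for $z$, and apply a $w$-update at $i$ with error $\theta$. The new $i$-th coordinate is
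\[
2\int_0^{w_i}(Qz^\lambda)_i\,d\lambda+\theta',\qquad\theta':=\theta+2\int_{w_i}^\infty(Qz^\lambda)_i\,d\lambda.
\]
By Lemma~\ref{hlemma} and admissibility,
\[
|\theta'|\le\sigma_iw_i+2\sum_j|Q_{ij}|h_j(w_j-w_i)^+\le2\sigma_iw_i.
\]
For $\lambda<w_i$, apply to $z^\lambda$ the update at $i$ with error $\theta'/(2w_i)$, which is a $\one$-update. Leave the other $z^\lambda$ unchanged. This represents the new point in the required form.
\end{proof}

We next construct admissible majorants. If $p=4N$, let $G=\sum_{n\ge0}2^{-n}\Pi^n$. Otherwise let $G$ be the matrix of ones. In both cases $G\ge I$, and the row sums of $G$ are at most $e^p$. For $v\ge0$ put
\[
\sm v:=(Gv^p)^{1/p}\ge v.
\]
The map $v\mapsto\sm v$ is increasing and countably subadditive.

For $v>0$, the vector $w=\sm v$ is admissible. This is clear when $G$ is the matrix of ones, since $w$ is then constant. When $p=4N$ we have $\Pi w^p\le2w^p$, and the inequality $(u-1)^+\le u^p/p$ for $u\ge0$ gives
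\[
\sum_j\Pi_{ij}(w_j-w_i)^+\le\frac{w_i}{p}\sum_j\Pi_{ij}(w_j/w_i)^p\le\frac{w_i}{2N}.
\]
For a random vector $v\ge0$ and $q\ge p$, Minkowski's inequality in $L^{q/p}$ gives
\begin{equation}\label{moments}
\|\sm v_i\|_{L^q}\le e\max_j\|v_j\|_{L^q}.
\end{equation}
Combine this with Lemmas~\ref{invariance}(ii) and~\ref{local}. If two random inputs satisfy $|\psi-\psi'|\le\sigma v$ on $[0,t]$, where $v>0$ is random, then
\begin{equation}\label{localLip}
\|\phi_i(t)-\phi_i'(t)\|_{L^q}\le(1+2eN)\,\sigma_i\max_j\|v_j\|_{L^q},\qquad q\ge p.
\end{equation}

\section{Visits to the faces and contraction}\label{pathwise}
The process $X(a^2t)/a$ is an RBM with the same $R$ and $\Sigma$, and with $b$ replaced by $ab$. We may therefore assume in this section that $b\ge h$.

Extend $B$ to a two-sided Brownian motion. Put $\beta_j=(DB)_j/\sigma_j$, a Brownian motion of variance at most one, and define
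\[
W=R^{-1}DB,\qquad Y_j(t)=1+\sup_{s\le t}\bigl(|\beta_j(t)-\beta_j(s)|-\tfrac12(t-s)\bigr).
\]
By Lemma~\ref{invariance}(i),
\begin{equation}\label{Wbound}
W(t)-W(s)\in\cB_{Y(t)}+\tfrac12(t-s)\cB,\qquad s\le t.
\end{equation}
Call a solution $X$ driven by the increments of $B$ \emph{settled} if it starts at a time $-s_0\le0$ from a point $x$ with $2\|x\|^*\le s_0$. Write $Z=R^{-1}X$, so that $dZ=dW-b\,dt+dL$. The following lemma extends the linear draining of fluid paths in \cite{BD} to inputs with noise.

\begin{lemma}\label{apriori}
If $X$ is settled, then $Z(t)\in\cB_{Y(t)}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix $t$, put $v=Y(t)$, and let $y(s)=Z(s)+W(t)-W(s)$ for $-s_0\le s\le t$. Then
\begin{equation}\label{ypath}
dy=-b\,ds+dL,\qquad|Ry(s)-X(s)|\le\sigma\bigl(v+\tfrac12(t-s)\bigr).
\end{equation}
Let $f$ be the distance to $\cB_v$ in the norm whose unit ball is $\cB$. We show that $f(y(s))\le t-s$ for all $s$; the case $s=t$ is the lemma. At $s=-s_0$ the inequality follows from \eqref{ypath} and Lemma~\ref{invariance}(i).

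Suppose that $f(y(s))-(t-s)$ reaches a level $\varepsilon>0$, for the first time at $r$. Put $\lambda=t-r+\varepsilon$. By separation there is $\zeta$ with $\max_{\cB}\zeta=1$ such that $f(z)\ge\zeta\cdot z-\max_{\cB_v}\zeta$ for all $z$, with equality at $y(r)$. Thus $y(r)$ maximizes $\zeta$ over $\cB_v+\lambda\cB$, and \eqref{normal} gives
\[
\zeta_i(Ry(r))_i\ge|\zeta_i|\sigma_i(v_i+\lambda).
\]
By \eqref{ypath}, $\zeta_iX_i(r)>0$ whenever $\zeta_i\ne0$. Hence $\zeta\ge0$, and $\zeta\cdot L$ is constant near $r$. Moreover $\zeta\cdot b\ge\zeta\cdot h\ge\max_{\cB}\zeta=1$. For $s$ just before $r$ we obtain
\[
f(y(s))\ge\lambda+(r-s)\,\zeta\cdot b\ge t-s+\varepsilon,
\]
which contradicts the choice of $r$.
\end{proof}

\begin{lemma}\label{gaps}
Let $X$ be settled, let $J\subset[0,\infty)$ be a compact interval, and put $v=\sup_{t\in J}Y(t)$. Then $X_i$ vanishes somewhere in each closed subinterval of $J$ of length $13\sm v_i$.
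\end{lemma}

\begin{proof}
Suppose that $X_i>0$ on $[s,t]\subset J$. By Lemmas~\ref{local} and~\ref{apriori} and by \eqref{Wbound},
\[
b_i(t-s)=Z_i(s)-Z_i(t)+W_i(t)-W_i(s)\le6h_i\sm v_i+\tfrac12h_i(t-s).
\]
Since $b_i\ge h_i$, this gives $t-s\le12\sm v_i$.
\end{proof}

For two solutions $X,X'$ driven by the same noise, put $\Delta=Z-Z'$. Then $R\Delta=X-X'$ and $d\Delta=dL-dL'$. So $\Delta$ is a $w$-path for every $w>0$, and it cannot leave any of the sets $\cB_w$.

\begin{lemma}\label{contraction}
Let $w$ be admissible and $\Delta(s_1)\in\cB_w$. Suppose that, for each $i$, the function $(R\Delta)_i$ vanishes somewhere in every closed subinterval of $[s_1,s_1+T]$ of length $g_i>0$. Put $\gamma_i=\min\{1,g_i/T\}$. Then
\[
\Delta(s_1+T)\in\cB_{6N\Pi(\gamma w)}.
\]
\end{lemma}

\begin{proof}
Take $s_1=0$ and put $u=2N\Pi(\gamma w)>0$. For each $k\ge1$ with $kg_i\le T$, choose a nondegenerate closed subinterval of $[(k-1)g_i,kg_i]$ on which $|(R\Delta)_i|\le\sigma_iu_i$. Let $\chi_i$ start at $0$, increase linearly by $g_i/T$ on each chosen subinterval, and be constant elsewhere. Then $|\chi_i(s)-s/T|\le\gamma_i$ on $[0,T]$.

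Put $z(s)=\chi(s)\Delta(s)$. Lemma~\ref{local} gives $|\Delta(s)|\le2hw$, so
\begin{equation}\label{commutator}
\bigl|Rz(s)-(s/T)R\Delta(s)\bigr|\le2|R|(\gamma hw)=\sigma u.
\end{equation}
If $(Rz(s))_i>2\sigma_iu_i$, then $(R\Delta(s))_i>\sigma_iu_i$. In that case, near $s$, the function $\chi_i$ is a nonnegative constant and $\Delta_i$ is nonincreasing, so $z_i$ is nonincreasing. The other sign is symmetric. Thus $z$ is a $2u$-path starting from $0$, and $z(T)\in2\cB_u$. By \eqref{commutator} and Lemma~\ref{invariance}(i), $\Delta(T)-z(T)\in\cB_u$. Hence $\Delta(T)\in3\cB_u$.
\end{proof}

Finally, we split the noise into pieces of finite range. Fix $T\ge1$. For integers $k$, put
\[
I_k=[2(k-1)T,2kT],\qquad J_k=[(2k-1)T,2kT],\qquad Y^k=\sup_{t\in J_k}Y(t).
\]
For $r\ge1$ let
\[
Y_j^{k,r}=\one_{\{r=1\}}+\sup\Bigl\{\bigl(|\beta_j(t)-\beta_j(s)|-\tfrac12(t-s)\bigr)^+:\ t\in J_k,\ s\in I_{k-r+1},\ s\le t\Bigr\}.
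\]
Then $Y^k\le\sum_{r\ge1}Y^{k,r}$. The vector $Y^k$ depends only on the increments of $B$ before time $2kT$, and $Y^{k,r}$ depends only on those in $[2(k-r)T,2kT]$.

\begin{lemma}\label{noise}
For $q\ge1$ we have $\|Y_j(0)\|_{L^q}\le3q$ and
\[
\|Y_j^{k,r}\|_{L^q}\le5q\,(7T)^{1/q}e^{-(r-1)T/(16q)}.
\]
\end{lemma}

\begin{proof}
The supremum of a standard Brownian motion with drift $-m<0$ is exponential with rate $2m$. Thus $\PP(Y_j(0)>1+y)\le2e^{-y}$, which gives the first bound.

Let $\omega(t)=\sup_{s\le t}(|\beta_j(t)-\beta_j(s)|-(t-s)/4)$, so that $\PP(\omega(t)>y)\le2e^{-y/2}$. The triangle inequality gives $\omega(t)\le2\omega(\lceil t\rceil)+1/2$. A union bound over at most $3T$ integers shows that $\Omega=\sup_{J_k}\omega$ satisfies $\PP(\Omega>y)\le7Te^{-y/4}$. In the definition of $Y^{k,r}_j$ we have $t-s\ge(r-1)T$. Hence
\[
Y_j^{k,r}\le\one_{\{r=1\}}+\bigl(\Omega-(r-1)T/4\bigr)^+.
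\]
Integrate the tail bound and use $\Gamma(q+1)\le q^q$.
\end{proof}

\section{Main result: iterating the contraction}\label{proofmain}
\begin{proof}[Proof of Theorem~\ref{main}]
By scaling, take $a=1$. Let $T=\Lambda Np$, where $\Lambda$ is a large universal constant. Let $X$ and $X'$ be settled. Define
\[
\gamma^{(k)}=\min\{\one,13\sm{Y^k}/T\},\qquad w^{(0)}=2\sm{Y(0)},\qquad w^{(k)}=6N\sm{\Pi(\gamma^{(k)}w^{(k-1)})}.
\]
All the $w^{(k)}$ are admissible, and $\Delta(0)\in\cB_{w^{(0)}}$ by Lemma~\ref{apriori}. An interval that contains a zero of $X_i$ and a zero of $X_i'$ also contains a zero of $X_i-X_i'$. So Lemmas~\ref{gaps} and~\ref{contraction}, applied on $J_1,\dots,J_n$, give
\begin{equation}\label{inB}
\Delta(t)\in\cB_{w^{(n)}}\qquad\text{for }t\ge2nT.
\end{equation}

By Jensen's inequality,
\[
(w^{(k)})^p\le(6N)^p\,G\Pi\bigl[(\gamma^{(k)}w^{(k-1)})^p\bigr].
\]
The matrix $G\Pi$ is deterministic, with row sums at most $e^p$. Iterate, take expectations, and apply the Cauchy--Schwarz inequality to each term. This gives
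\begin{equation}\label{iterate}
\|w_i^{(n)}\|_{L^p}\le(6eN)^n\,m_n\max_j\|w_j^{(0)}\|_{L^{2p}},\qquad m_n:=\max_{j_1,\dots,j_n}\Bigl\|\prod_{k=1}^n\gamma^{(k)}_{j_k}\Bigr\|_{L^{2p}}.
\end{equation}
By \eqref{moments} and Lemma~\ref{noise}, $\|w^{(0)}_j\|_{L^{2p}}\le Cp$.

Put $m_n=1$ for $n\le0$. Since every factor is at most one,
\[
\prod_{k=1}^n\gamma^{(k)}_{j_k}\le\sum_{r\ge1}\frac{13\sm{Y^{n,r}}_{j_n}}{T}\prod_{k=1}^{n-r}\gamma^{(k)}_{j_k}.
\]
In each summand, the fraction is independent of the product. Since $p\ge2$ and $Np\le e^{2p}$, \eqref{moments} and Lemma~\ref{noise} give
\[
\frac{13}{T}\bigl\|\sm{Y^{n,r}}_j\bigr\|_{L^{2p}}\le\frac{C}{\Lambda^{3/4}N}\,e^{-(r-1)\Lambda N/32}\le(12e^2N)^{-r}
\]
when $\Lambda$ is large. Therefore $m_n\le\sum_{r\ge1}(12e^2N)^{-r}m_{n-r}$, and by induction $m_n\le(6e^2N)^{-n}$. Now \eqref{iterate} gives $\|w_i^{(n)}\|_{L^p}\le Cpe^{-n}$. Together with \eqref{inB}, Lemma~\ref{local} and $X-X'=R\Delta$, this proves
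\begin{equation}\label{settledbound}
\|X_i(t)-X_i'(t)\|_{L^p}\le Cp\,(|R|h)_i\,e^{-t/(2T)},\qquad t\ge0.
\end{equation}

We pass to the stationary process by the backward construction of Loynes \cite{Loynes}. Let $X^{[s]}$ start from $0$ at time $-s$. For $s'\ge s$, apply \eqref{settledbound} to $X^{[s]}$ and $X^{[s']}$, with the time origin moved to $-s$. This shows that $X^{[s]}(0)$ converges in $L^p$ as $s\to\infty$. Its limit $X(\infty)$ is independent of $(B(t))_{t\ge0}$, and (L) gives $X^{[s]}(t)\to X(t;X(\infty))$ in $L^p$. Since $X^{[s]}(t)$ has the law of $X^{[s+t]}(0)$, the law of $X(\infty)$ is stationary.

With the time origin moved to $2\|x\|^*$, both $X(\cdot\,;x)$ and $X^{[s]}$ are settled. Apply \eqref{settledbound} to them and let $s\to\infty$. This is the asserted bound. Uniqueness of the stationary law follows, as does the bound on $t_{rel}$, because $|R|h\le N\sigma$.
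\end{proof}

\begin{proof}[Proof of Corollary~\ref{tv}]
Take $a=1$, fix $x\ne x'$, and let $X=X(\cdot\,;x)$. On $[0,1)$, let $X'$ be the reflected process started from $x'$, driven by the same noise, with the extra drift $u(s)=(X(s)-X'(s))/(1-s)$. It exists and is adapted, by (L) and Picard iteration. The path $z=R^{-1}u$ satisfies $dz=(dL-dL')/(1-s)$, so it is a $w$-path for every $w>0$. By Lemma~\ref{invariance}, it stays in $\|x-x'\|^*\cB$. Hence $|u|\le N\|x-x'\|^*\sigma$, and $X'(1-)=X(1)$. Girsanov's theorem and Pinsker's inequality give
\[
d_{TV}\bigl(\cL(X(1;x)),\cL(X(1;x'))\bigr)\le\tfrac12N\sqrt{d/\lambda}\;\|x-x'\|^*.
\]
Apply this to the pair $(X(t;x),X(t;X(\infty)))$, bound the maximum in $\|\cdot\|^*$ by a sum, and use Theorem~\ref{main}.
\end{proof}

\section{Generalized Harrison--Reiman matrices: counting sign changes}\label{proofsigned}
By scaling, take $\bar a=1$. Then $b\ge\bar h\ge h$, so Section~\ref{pathwise} applies. Put
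\[
K^\pm_{ij}=Q^\pm_{ij}\bar h_j/\bar h_i,\qquad K=K^++K^-,\qquad\kappa=\sigma/\bar h=\one-K\one>0.
\]
Let $(i_m)$ be a Markov chain with kernel $K$, independent of $B$, which is killed at $i$ with probability $\kappa_i$. The formula $Hv=(I-K)^{-1}(\kappa v)$ defines a stochastic matrix $H$, and \eqref{box} says that $|z|\le\bar h\,Hw$ on $\cB_w$.

Call $F\ge0$ \emph{superharmonic} if $KF\le F$. Nonnegative constants and the vectors $Hv$ with $v\ge0$ are superharmonic, and so are sums, minima and square roots of superharmonic vectors. For such $F$, the process $F(i_m)$, set to zero after killing, is a supermartingale.

Let $X^{(+)}=X$ and $X^{(-)}=X'$ be settled. We use a signed, backward form of the Markov chain representations in \cite{BC,BBr}. Fix the noise and start a walk at $(i_0,\epsilon_0,t_0)=(i,\epsilon,t)$, where $\epsilon$ is a sign and $t\ge0$. If $X^{(\epsilon_m)}_{i_m}$ has no zero in $[0,t_m]$, the walk stops and \emph{survives} at $i_m$. Otherwise, $t_{m+1}$ is the last such zero and the chain takes a step. If it is not killed, put $\epsilon_{m+1}=\epsilon_m\operatorname{sgn}Q_{i_mi_{m+1}}$.

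The walk \emph{passes} a time $s\in[0,t]$ at the first $m$ for which $X^{(\epsilon_m)}_{i_m}$ has no zero in $[s,t_m]$. This index is a stopping time, and from then on the walk behaves as if started at $(i_m,\epsilon_m,s)$. Write $\mathbf P_{i,\epsilon,t}$ and $\mathbf E_{i,\epsilon,t}$ for probability and expectation given the noise, and $\mathcal S$ for the event of survival.

The function $\epsilon\Delta_j$ is nonincreasing while $X_j^{(\epsilon)}>0$, and $\epsilon\Delta_j\le\epsilon(Q\Delta)_j$ at the zeros of $X_j^{(\epsilon)}$. Iterate these two facts. Since $K^m\to0$, we obtain
\[
\epsilon\Delta_i(t)/\bar h_i\le\mathbf E_{i,\epsilon,t}\bigl[|\Delta_{i_*}(0)|/\bar h_{i_*};\,\mathcal S\bigr],
\]
where $i_*$ is the site of survival. By Lemma~\ref{apriori} and Jensen's inequality, $(\Delta(0)/\bar h)^2$ is at most the superharmonic vector $4H(Y(0)^2)$. The Cauchy--Schwarz inequality and optional stopping give
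\begin{equation}\label{survival}
|\Delta_i(t)|\le2\bar h_i\,\bigl(H(Y(0)^2)\bigr)_i^{1/2}\,\max_\epsilon\mathbf P_{i,\epsilon,t}(\mathcal S)^{1/2}.
\end{equation}

\begin{lemma}\label{crossing}
Let $n\ge1$. The probability that the walk from $(i,\epsilon,2nT)$ passes $(2n-1)T$ without changing sign is at most $6(HY^n)_i/T$.
\end{lemma}

\begin{proof}
Put $t=2nT$ and $g=HY^n$, and let $y$ be the path in \eqref{ypath} for the solution $X^{(\epsilon)}$. For $s\in J_n$ define
\[
\Phi^\pm_j(s)=2g_j+\tfrac12(t-s)\mp y_j(s)/\bar h_j.
\]
Both functions are nonnegative, by Lemma~\ref{apriori}, \eqref{Wbound} and \eqref{box}. Also $\Phi_i^+(t)\le3g_i$. If $X_j^{(\epsilon)}>0$ on $(s',s]$, then $b_j\ge\bar h_j$ gives
\[
\Phi_j^+(s')\le\Phi_j^+(s)-\tfrac12(s-s').
\]
If $X_j^{(\epsilon)}(s)=0$, then $y_j(s)=(Qy(s))_j+\sigma_j(\beta_j(t)-\beta_j(s))$. Since $g=Kg+\kappa Y^n$, it follows that
\begin{align*}
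\Phi_j^+(s)&=(K^+\Phi^+(s))_j+(K^-\Phi^-(s))_j+\kappa_j\bigl(2Y_j^n+\tfrac12(t-s)-\beta_j(t)+\beta_j(s)\bigr)\\
&\ge(K^+\Phi^+(s))_j.
\end{align*}
Now kill the walk also at its first sign change, and stop it at time $t-T$ when it passes that time. Along this walk, $\Phi_j^+(s)+(t-s)/2$ is a nonnegative supermartingale. It starts at a value at most $3g_i$, and it is at least $T/2$ if the walk passes $t-T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signed}]
Let $\delta=1/16$, let $S$ be the number of sign changes of the walk, and put
\[
u_i(t)=\max_\epsilon\mathbf E_{i,\epsilon,t}[\delta^S;\mathcal S].
\]
We bound $u^2$ by superharmonic vectors.

For a set $V$ of sites, let $E_V(i,j)$ be the probability that the chain from $i$ first visits $V$ at $j$, with step $0$ included. If $F$ is superharmonic, then $E_VF$ is superharmonic and equals $F$ on $V$. Define
\[
\gamma^{n,r}=\min\{\one,6HY^{n,r}/T\},\qquad A^{n,r}=\int_0^1E_{\{j:\,\gamma_j^{n,r}>\lambda\}}\,d\lambda.
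\]
For superharmonic $F$, the vector $A^{n,r}F$ is superharmonic and is at least $\gamma^{n,r}F$. Since $\gamma^{n,r}$ is itself superharmonic, the maximal inequality gives
\[
(A^{n,r}\one)_i\le\int_0^1\min\{1,\gamma_i^{n,r}/\lambda\}\,d\lambda\le2(\gamma_i^{n,r})^{1/2}.
\]
By Lemma~\ref{noise} with $q=2$, we can choose $T$ to be a universal constant such that
\begin{equation}\label{rows}
2\,\E(A^{n,r}\one)_i\le\delta^{2r}\qquad\text{for all }n,r,i.
\end{equation}

Put $F_n=\one$ for $n\le0$, and for $n\ge1$ let
\[
F_n=\min\Bigl\{F_{n-1},\ 2\delta^2F_{n-1}+2\sum_{r\ge1}A^{n,r}F_{n-1}\Bigr\}.
\]
These vectors are superharmonic, and $F_n$ depends only on the increments of $B$ before $2nT$. We claim that
\begin{equation}\label{uF}
u(t)^2\le F_n\qquad\text{for }n\ge0,\ t\ge2nT.
\end{equation}
This is clear for $n=0$. Assume it for $n-1$. Run the walk from time $2nT$ until it dies, changes sign, or passes $(2n-1)T$. By Lemma~\ref{crossing}, the last outcome has probability at most $\sum_r\gamma_i^{n,r}$. The induction hypothesis, optional stopping and the Cauchy--Schwarz inequality give
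\[
u(2nT)\le\delta F_{n-1}^{1/2}+\Bigl(\sum_r\gamma^{n,r}F_{n-1}\Bigr)^{1/2}.
\]
Together with $u(2nT)^2\le F_{n-1}$, this shows that $u(2nT)^2\le F_n$. For $t>2nT$, stop the walk when it passes $2nT$ and use the superharmonicity of $F_n^{1/2}$. This proves \eqref{uF}.

We have $A^{n,r}F_{n-1}\le A^{n,r}F_{n-r}$, and $A^{n,r}$ is independent of $F_{n-r}$. By \eqref{rows}, the numbers $f_n=\max_i\E F_n(i)$ satisfy
\[
f_n\le2\delta^2f_{n-1}+\sum_{r\ge1}\delta^{2r}f_{n-r}.
\]
By induction, $f_n\le(2\delta)^{2n}$.

Let $S_\infty\ge S$ be the total number of steps of the chain along negative entries of $Q$. From any site $i$, its mean is $((I-K)^{-1}K^-\one)_i\le\nu$. By Markov's inequality and the strong Markov property, $S_\infty\ge k(\lfloor2\nu\rfloor+1)$ has probability at most $2^{-k}$. Splitting according to whether $S\le n/2$, we obtain for $t\ge2nT$
\[
\E\max_\epsilon\mathbf P_{i,\epsilon,t}(\mathcal S)\le\delta^{-n/2}f_n^{1/2}+Ce^{-cn/(1+\nu)}\le2^{-n}+Ce^{-cn/(1+\nu)}.
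\]
By \eqref{survival} and the Cauchy--Schwarz inequality, $\E|\Delta_i(t)|\le C\bar h_ie^{-ct/(1+\nu)}$ for $t\ge0$. Use $X-X'=R\Delta$ and pass to the stationary process as in Section~\ref{proofmain}. Finally, \eqref{HRbound} follows because $|R|\bar h\le2R^{-1}\sigma$ for Harrison--Reiman matrices.
\end{proof}

\section{Fluid stability does not control the rate}\label{proofrotation}
\begin{proof}[Proof of Proposition~\ref{rotation}]
Let $\beta$ be a one-dimensional standard Brownian motion. Consider the RBM $U$ in the quadrant given by
\begin{align*}
dU_1&=d\beta-(1-q)\,dt+dL_1-q\,dL_2,\\
dU_2&=-d\beta-(1+q)\,dt+q\,dL_1+dL_2.
\end{align*}
Let $X=(U,U')$ consist of two copies driven by the same $\beta$. Then $|Q|$ has spectral radius $q$, we have $b=\sigma=\one$, and the entries of $R$ and $R^{-1}$ lie in $[-1,1]$. Put $S=U_1+U_2$. Along a fluid path, $\dot S\le-1-q^2$ away from the origin, which gives the claim about fluid paths.

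The stationary law of $X$ is its limit law from $0$, so it is carried by $\{U=U'\}$. Hence $\mathcal W(t,x)\ge\E\|U(t)-U'(t)\|_1$. Fix a large $t$, and take $U(0)=(1,1)$ and $U'(0)=(1+t^{-4},1)$.

\emph{Distance from the corner.} Let $V=(S^2+U_2^2/4)^{-1/2}$, which lies between $1/(2S)$ and $1/S$. On each face, the derivative of $V$ in the direction of reflection is nonpositive. Its second derivative in the direction $(1,-1)$ is
\[
-\tfrac14V^3+\tfrac3{16}U_2^2V^5\le-\tfrac1{16}V^3,
\]
and its gradient has size at most $CV^2$. So the drift of $V$ is at most $C-V^3/64$. It\^o's formula, stopped when $S$ reaches $\varepsilon$, shows that $S$ never vanishes and that
\begin{equation}\label{corner}
\PP\Bigl(\min_{[0,t]}S\le\varepsilon\Bigr)\le C\varepsilon t,\qquad\E\int_0^tS^{-2}\,ds\le Ct.
\end{equation}

\emph{Passages between the faces.} Let $n_t$ be the number of passages of $U$ from one face to the other by time $t$. The process $\cos(\pi U_1/S)$ equals $1$ on one face and $-1$ on the other. It has no reflection terms, and its drift and variance rate are bounded by $C(1+S^{-2})$. Integrate against it the predictable sign that points toward the face to be visited next. The integral is at least $2n_t-2$, so \eqref{corner} gives $\E n_t\le Ct$. Choose a universal $C_0$ with $\PP(n_t\le C_0t)\ge3/4$.

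\emph{Contraction at each passage.} Put $\tau_0=0$. Let $j_n=1$ for even $n$ and $j_n=2$ for odd $n$. Let $\rho_n$ be the first time after $\tau_n$ at which $\min\{U_{j_n},U'_{j_n}\}=0$. Let $\tau_{n+1}$ be the first time after $\rho_n$ at which both of these coordinates vanish.

Suppose that $U'-U=\pm t^{-4}q^ne_{j_n}$ at time $\tau_n$. The difference is then constant until $\rho_n$, because the other coordinates of the two copies agree and receive the same push. Suppose also that neither copy touches the other face during $[\rho_n,\tau_{n+1}]$. On this interval the difference moves along the $j_n$-th direction of reflection. Its $\ell^1$ norm therefore stays at least $t^{-4}q^{n+1}$, and it equals $\pm t^{-4}q^{n+1}e_{j_{n+1}}$ at time $\tau_{n+1}$.

Call $n$ \emph{good} if $\rho_n>t$, or if on $[\rho_n,\rho_n+t^{-4}]$ the path $\beta-\beta(\rho_n)$ reaches both values $\pm t^{-4}$ and stays in $[-t^{-3/2},t^{-3/2}]$. By the strong Markov property and the reflection principle, each $n$ is good with probability at least $1-Ct^{-2}$. Hence, for large $t$, with probability at least $1/2$ the following all hold: $\min_{[0,t]}S>t^{-5/4}$, $n_t\le C_0t$, and every $n\le C_0t+1$ is good.

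Work on this event and argue by induction on $n$. If $\tau_n\le t$, then $n\le n_t+1$, so $n$ is good. If also $\rho_n\le t$, then at time $\rho_n$ the other coordinate of each copy exceeds $t^{-5/4}/2$. It changes by at most $Ct^{-3/2}$ during the next $t^{-4}$ units of time, so neither copy touches the other face in that period. The $j_n$-th coordinates start in $[0,t^{-4}]$ and have nonpositive drift, so $\tau_{n+1}\le\rho_n+t^{-4}$. Both suppositions above therefore hold at each stage up to time $t$, and
\[
\|U(t)-U'(t)\|_1\ge t^{-4}q^{C_0t+2}.\qedhere
\]
\end{proof}

\end{document}
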